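\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\YCal}{\mathcal{Y}}
\newcommand{\LCal}{\mathcal{L}}
\newcommand{\argmin}{\mathop{\mathrm{argmin}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp Conditions on the Constraint Matrices for the Convergence\\ of Multi-Block Alternating Direction Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the minimization of a sum of $N$ convex functions linked by a constraint $\sum_iA_ix_i=b$. For $N\ge3$ the direct extension of the alternating direction method of multipliers (ADMM) can diverge, and the convergence of the multi-block extragradient-based method of Lin, Ma and Zhang was left open. We give one condition on the matrices $A_i$, a bound on a numerical radius, under which both methods converge for all convex objectives. They then find an $\epsilon$-optimal solution in $O(1/\epsilon)$ iterations. The condition is sharp in three ways. It holds exactly when ADMM has a quadratic Lyapunov function independent of the objective. It determines, for every $N$, which lower bounds on the pairwise angles between the blocks guarantee convergence: for three blocks, one angle must be right or the three must add up to at least $\pi$, and otherwise no choice of parameters works. Finally, the largest distance of the normalized Gram matrix from the identity that guarantees convergence is $(\pi/2+o(1))/\ln N$.
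\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the multi-block convex program
\begin{equation}\label{prob}
\min\ f(x):=\sum_{i=1}^Nf_i(x_i)\qquad\text{s.t.}\quad Ax:=\sum_{i=1}^NA_ix_i=b,
\end{equation}
where $A_i\in\br^{m\times n_i}$ and each $f_i$ is closed, proper and convex. Set constraints are included in the $f_i$. The augmented Lagrangian with penalty $\gamma>0$ is
\[
\LCal_\gamma(x;\lambda):=f(x)-\ip{\lambda}{Ax-b}+\frac\gamma2\|Ax-b\|^2 .
\]
Given proximal matrices $H_i\succeq0$ and a dual step factor $\tau>0$, one iteration of the multi-block ADMM reads
\begin{equation}\label{admm}
\left\{\begin{array}{lll}
x_i^{k+1}&:=&\argmin_{x_i}\ \LCal_\gamma(x_{<i}^{k+1},x_i,x_{>i}^k;\lambda^k)+\frac12\|x_i-x_i^k\|_{H_i}^2,\quad i=1,\dots,N,\\[2pt]
\lambda^{k+1}&:=&\lambda^k-\tau\gamma(Ax^{k+1}-b).
\end{array}\right.
\end{equation}
The case $H_i=0$, $\tau=1$ is called the \emph{direct} ADMM. For $N=2$ it converges for all convex objectives and all penalties \cite{GM}, with iteration complexity $O(1/\epsilon)$ \cite{HY,MS}.

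Lin, Ma and Zhang \cite{LMZ} treated two-block problems whose second function is smooth but has no easy proximal mapping. Their extragradient-based alternating direction method (EGADM) replaces the second minimization by an extragradient step and keeps the $O(1/\epsilon)$ complexity. They also described an $N$-block version and left its convergence as an open problem.

Chen, He, Ye and Yuan \cite{CHYY} showed that the direct ADMM can diverge for $N=3$. The same paper proves convergence when two of the three matrices have orthogonal ranges. Most later work follows one of two routes.
One restricts the objective or the dual step, through strong convexity \cite{HanY,TY}, a well-conditioned last function \cite{LMZ3}, or an error bound \cite{HL}.
The other changes the algorithm, by correction steps \cite{HTY}, Jacobi updates \cite{DLPY}, or graph splitting \cite{BCN,CLL}.
Much less is known about conditions on the matrices alone. Wei and Ozdaglar \cite{WO} analyzed sequential updates for consensus constraints along the edges of a graph. Deng et al.\ \cite{DLPY} gave a near-orthogonality condition for the Jacobi scheme. Xu and Wang \cite{XW} recently showed that an identity matrix in the last block is not enough.

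For which constraint matrices, then, can the Gauss--Seidel sweep be trusted regardless of the objective?

\medskip\noindent{\bf Our contribution.}
Write $A^\top A=D+U+U^\top$, with $D$ block diagonal and $U$ strictly block upper triangular. Our condition is
\begin{equation}\label{P}\tag{P}
\Phi(z):=D+\bar zU+zU^\top\succeq0\qquad\text{for all }z\in\mathbb C\text{ with }|z|=1 .
\end{equation}
If $D\succ0$, it says that the numerical radius of $D^{-1/2}UD^{-1/2}$ is at most $1/2$. We prove the following.
\begin{enumerate}
\item Under \eqref{P}, ADMM with $\tau=1$ and EGADM converge for every $N$. Their complexity is $O(1/\epsilon)$, with no explicit dependence on $N$ (Theorem~\ref{thm:main}). Condition \eqref{P} is also necessary for the direct ADMM to have a quadratic Lyapunov function independent of the objective (Proposition~\ref{prop:lyap}).
\item We determine all systems of bounds on the angles between the ranges of the $A_i$ that guarantee convergence (Theorem~\ref{thm:angles}). For any other system, one fixed set of matrices defeats every penalty, dual step and choice of proximal terms. This contains the orthogonality conditions of \cite{CHYY}. It also settles the problem of \cite{LMZ}: for every $N\ge3$ and every step size, EGADM can diverge.
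\item We find the threshold for near-orthogonality in the spectral norm, including its leading constant (Theorem~\ref{thm:log}). In particular, the direct ADMM can diverge on linear systems whose condition number tends to $1$.
\end{enumerate}
Frequency-domain and Lyapunov methods from control are established tools in optimization \cite{LRP}, and a control viewpoint on multi-block ADMM appears in \cite{LLWF}. Our other tools are also classical: the matrix Fej\'er--Riesz theorem \cite{Ros}, Young's consistent orderings \cite{Young}, and Mathias's bound on triangular truncation \cite{Mathias}.

Section~\ref{sec:method} states the multi-block EGADM and turns \eqref{P} into a factorization. Section~\ref{sec:complexity} contains the convergence analysis. Sections~\ref{sec:angles} and~\ref{sec:log} prove the two sharp thresholds, and Section~\ref{sec:conclusion} lists what remains open.

\section{The Multi-Block EGADM and a Factorization}\label{sec:method}

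For EGADM we write $y=x_N$ and $B=A_N$. The last function is $f_N=g+\iota_\YCal$, where $\iota_\YCal$ is the indicator of a closed convex set $\YCal$, and $g$ is convex and differentiable with $\nabla g$ being $L$-Lipschitz on $\YCal$. Start from $y^0\in\YCal$. An iteration computes $x_1^{k+1},\dots,x_{N-1}^{k+1}$ as in \eqref{admm}, sets $s^{k+1}:=\sum_{i<N}A_ix_i^{k+1}+By^k-b$, and continues with
\begin{equation}\label{egadm}
\left\{\begin{array}{lll}
\bar y^{k+1}&:=&[y^k-\gamma(\nabla g(y^k)-B^\top\lambda^k)]_\YCal\\
\bar\lambda^{k+1}&:=&\lambda^k-\gamma s^{k+1}\\
y^{k+1}&:=&[y^k-\gamma(\nabla g(\bar y^{k+1})-B^\top\bar\lambda^{k+1})]_\YCal\\
\lambda^{k+1}&:=&\lambda^k-\gamma\big(s^{k+1}+B(\bar y^{k+1}-y^k)\big).
\end{array}\right.
\end{equation}
Here $[\cdot]_\YCal$ is the projection onto $\YCal$. For $N=2$ this is the method of \cite{LMZ}. We put $H:=\mathrm{diag}(H_1,\dots,H_N)$, with $H_N:=0$ for EGADM.

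Two assumptions are in force throughout. First, \eqref{prob} has a KKT point $(x^*,\lambda^*)$, that is, $Ax^*=b$ and $A^\top\lambda^*\in\partial f(x^*)$. Second, $A_i^\top A_i+H_i\succ0$ for every block that is updated by minimization, so that the subproblems have unique solutions.

Appending zero rows to $A$, $b$ and $\lambda^0$ does not change either method. We use this freedom in the next lemma and keep the same symbols for the padded data.

\begin{lemma}\label{lem:factor}
Suppose that \eqref{P} holds. After appending zero rows to $A$, there are real matrices $E=[E_1,\dots,E_N]$ and $R=[R_1,\dots,R_N]$, partitioned like $A$, such that
\begin{equation}\label{factor}
A=E+R,\qquad E^\top E+R^\top R=D,\qquad E^\top R=U,\qquad E_N=0 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix Fej\'er--Riesz theorem \cite{Ros} states that a matrix trigonometric polynomial of degree one that is positive semidefinite on the unit circle has the form $(E+\bar zR)^*(E+\bar zR)$ with complex matrices $E,R$. Applied to $\Phi$, it gives $E^*E+R^*R=D$ and $E^*R=U$. Stacking the real part of each matrix on its imaginary part gives real matrices with the same two identities.

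It follows that $(E+R)^\top(E+R)=A^\top A$. After padding with zero rows, $A$ and $E+R$ therefore differ by an orthogonal matrix on the left. Multiplying $E$ and $R$ by this matrix gives $A=E+R$.

Let $\Pi$ be the orthogonal projector onto the range of $E_N$. The last block row of $U$ is zero, so $E_N^\top R=0$ and $\Pi R=0$. Replacing $(E,R)$ by $(E-\Pi E,\,R+\Pi E)$ preserves the first three identities and gives the fourth.
\end{proof}

\section{Iteration Complexity}\label{sec:complexity}

We measure accuracy by objective error and constraint violation, as in \cite{LMZ}.

\begin{definition}
A point $\hat x$ is \emph{$\epsilon$-optimal} for \eqref{prob} if $|f(\hat x)-f(x^*)|\le\epsilon$ and $\|A\hat x-b\|\le\epsilon$.
\end{definition}

In Lemmas~\ref{lem:admm}--\ref{lem:sum} we assume \eqref{P}, take $E,R$ from Lemma~\ref{lem:factor}, and let $\tau=1$. For both methods define
\[
\Delta^{k+1}:=x^{k+1}-x^k,\qquad r^{k+1}:=Ax^{k+1}-b,\qquad q^{k+1}:=r^{k+1}-R\Delta^{k+1}=Ex^{k+1}+Rx^k-b .
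\]
For each block updated by minimization, the optimality condition is
\begin{equation}\label{opt}
\xi_i^{k+1}:=A_i^\top(\lambda^k-\gamma r^{k+1})+\gamma(U\Delta^{k+1})_i-H_i\Delta_i^{k+1}\in\partial f_i(x_i^{k+1}).
\end{equation}
In the next two lemmas we drop the superscript $k+1$ from $\Delta,r,q,\xi$ and the other auxiliary vectors. We repeatedly use the identity $2\ip{a-c}{a-p}=\|a-p\|^2-\|c-p\|^2+\|a-c\|^2$.

\begin{lemma}\label{lem:admm}
For ADMM let
\[
V_k(x,\lambda):=\frac1{2\gamma}\|\lambda^k-\lambda\|^2+\frac\gamma2\|R(x^k-x)\|^2+\frac12\|x^k-x\|_H^2 .
\]
For every feasible $x\in\mathrm{dom}f$ and every $\lambda$,
\[
f(x^{k+1})-f(x)-\ip\lambda r\le V_k(x,\lambda)-V_{k+1}(x,\lambda)-\frac\gamma2\|q\|^2-\frac12\|\Delta\|_H^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{factor}, $U=A^\top R-R^\top R$. Hence \eqref{opt} becomes
$\xi=A^\top(\lambda^{k+1}+\gamma R\Delta)-(\gamma R^\top R+H)\Delta$.
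Since $A(x^{k+1}-x)=r$, convexity bounds the left-hand side of the claim by
\[
\ip{\lambda^{k+1}-\lambda}{r}+\gamma\ip{R\Delta}{r}-\ip{(\gamma R^\top R+H)\Delta}{x^{k+1}-x}.
\]
As $\gamma r=\lambda^k-\lambda^{k+1}$, this equals
\[
V_k-V_{k+1}-\frac\gamma2\|r\|^2+\gamma\ip{R\Delta}{r}-\frac\gamma2\|R\Delta\|^2-\frac12\|\Delta\|_H^2 .
\]
The three terms carrying the factor $\gamma$ add up to $-\frac\gamma2\|q\|^2$.
\end{proof}

For EGADM put $d^{k+1}:=\bar y^{k+1}-y^k$, $e^{k+1}:=y^{k+1}-\bar y^{k+1}$ and $\bar x^{k+1}:=(x_{<N}^{k+1},\bar y^{k+1})$. Let $R_\circ$ and $U_\circ$ be $R$ and $U$ with the last block column set to zero. For ADMM put $\bar x^{k+1}:=x^{k+1}$ and $d^{k+1}=e^{k+1}:=0$.

\begin{lemma}\label{lem:eg}
For EGADM assume that
\begin{equation}\label{step}
\gamma L+\gamma^2\|B\|^2<1,
\end{equation}
and let
\[
V_k(x,\lambda):=\frac1{2\gamma}\big(\|\lambda^k-\lambda\|^2+\|y^k-y\|^2\big)+\frac\gamma2\|R_\circ(x^k-x)\|^2+\frac12\|x^k-x\|_H^2 .
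\]
There is $c>0$ such that, for every feasible $x=(x_{<N},y)\in\mathrm{dom}f$ and every $\lambda$,
\[
f(\bar x^{k+1})-f(x)-\ip{\lambda}{A\bar x^{k+1}-b}\le V_k-V_{k+1}-c\big(\|q\|^2+\|d\|^2+\|e\|^2\big)-\frac12\|\Delta\|_H^2 .
\]
\end{lemma}

\begin{proof}
Since $E_N=0$, we have $R_N=B$. The last block row of $E^\top E+R^\top R=D$ then gives $B^\top R_\circ=0$. Consequently
\begin{equation}\label{facts}
U_\circ=E^\top R_\circ=A^\top R_\circ-R_\circ^\top R_\circ,\qquad q=s-R_\circ\Delta,\qquad B^\top q=B^\top s .
\end{equation}
Write $\bar r:=A\bar x^{k+1}-b=s+Bd$, and set
\[
G:=\nabla g(\bar y)-B^\top\bar\lambda,\qquad G_0:=\nabla g(y^k)-B^\top\lambda^k .
\]
For $i<N$, \eqref{opt} reads $\xi_i=A_i^\top\bar\lambda+\gamma(U_\circ\Delta)_i-H_i\Delta_i$, and $(U_\circ\Delta)_N=0$. Also $\ip{R_\circ\Delta}{\bar r}=\ip{R_\circ\Delta}{s}$. Convexity and \eqref{facts} therefore bound the left-hand side of the claim by
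\begin{equation}\label{eg1}
\ip{\bar\lambda-\lambda}{\bar r}+\gamma\ip{R_\circ\Delta}{s}-\ip{(\gamma R_\circ^\top R_\circ+H)\Delta}{x^{k+1}-x}+\ip{G}{\bar y-y}.
\end{equation}
Since $\gamma\bar r=\lambda^k-\lambda^{k+1}$ and $\bar\lambda=\lambda^{k+1}+\gamma Bd$, the first term is
\begin{equation}\label{eg2}
\frac1{2\gamma}\big(\|\lambda^k-\lambda\|^2-\|\lambda^{k+1}-\lambda\|^2\big)-\frac\gamma2\|s\|^2+\frac\gamma2\|Bd\|^2 .
\end{equation}
The last term is handled by the usual extragradient estimate, as in \cite{LMZ}. The two projections in \eqref{egadm} give
\[
\gamma\ip{G}{y^{k+1}-y}\le-\ip{d+e}{y^{k+1}-y},\qquad-\gamma\ip{G_0}{e}\le\ip de .
\]
By \eqref{facts}, $\|G-G_0\|\le L\|d\|+\gamma\|B\|\|q\|$. Hence
\begin{equation}\label{eg3}
\ip G{\bar y-y}\le\frac1{2\gamma}\big(\|y^k-y\|^2-\|y^{k+1}-y\|^2-\|d\|^2-\|e\|^2\big)+\big(L\|d\|+\gamma\|B\|\|q\|\big)\|e\| .
\end{equation}
Insert \eqref{eg2} and \eqref{eg3} into \eqref{eg1}, and use $q=s-R_\circ\Delta$. With $\beta:=\gamma\|B\|$ and $Q:=\gamma\|q\|$, the resulting bound is
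\[
V_k-V_{k+1}-\frac12\|\Delta\|_H^2-\frac1{2\gamma}\Big[Q^2+(1-\beta^2)\|d\|^2+\|e\|^2-2\big(\gamma L\|d\|+\beta Q\big)\|e\|\Big].
\]
The bracket is a positive definite form in $(Q,\|d\|,\|e\|)$ when $\beta<1$ and $1-\beta^2>(\gamma L)^2/(1-\beta^2)$. Both inequalities follow from \eqref{step}.
\end{proof}

These lemmas control $q^k$, but not yet the movement of the individual blocks. For that we go through the blocks in reverse order.

\begin{lemma}\label{lem:sum}
For ADMM, and for EGADM under \eqref{step}, we have $\sum_k\|\Delta^k\|^2<\infty$ and $\sum_k\|r^k\|^2<\infty$.
\end{lemma}

\begin{proof}
At $(x,\lambda)=(x^*,\lambda^*)$ the left-hand sides in Lemmas~\ref{lem:admm} and~\ref{lem:eg} are nonnegative. Hence $\|q^k\|$, $\|\Delta^k\|_H$, $\|d^k\|$ and $\|e^k\|$ are square summable. For $k\ge1$, \eqref{factor} gives
\[
\eta:=R^\top q^{k+1}+E^\top q^k=U^\top x^{k+1}+Dx^k+Ux^{k-1}-A^\top b=A^\top r^k+U^\top\Delta^{k+1}-U\Delta^k .
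\]
Both methods satisfy $\lambda^k-\lambda^{k-1}=-\gamma(r^k-A_Ne^k)$. Subtracting two consecutive instances of \eqref{opt} therefore gives
\[
\xi_i^{k+1}-\xi_i^k=-\gamma\big(\eta+D\Delta^{k+1}+2U\Delta^k-A^\top A_Ne^k\big)_i-H_i(\Delta_i^{k+1}-\Delta_i^k).
\]
The inner product of this vector with $\Delta_i^{k+1}$ is nonnegative, because $\partial f_i$ is monotone. Put $a_i^k:=\|A_i\Delta_i^k\|$. Since $\|E_iv\|^2+\|R_iv\|^2=\|A_iv\|^2$ for all $v$, we obtain
\[
(a_i^{k+1})^2\le a_i^{k+1}t_i^k+\frac1{2\gamma}\|\Delta_i^k\|_{H_i}^2,\qquad
t_i^k:=\|q^{k+1}\|+\|q^k\|+\|A_Ne^k\|+2\sum_{j>i}a_j^k .
\]
Thus $(a_i^{k+1})^2\le(t_i^k)^2+\|\Delta_i^k\|_{H_i}^2/\gamma$ for every block updated by minimization. For EGADM, $\Delta_N^k=d^k+e^k$ is square summable. Induction on $i=N,N-1,\dots,1$ now shows that each sequence $(a_i^k)_k$ is square summable. Since $A_i^\top A_i+H_i\succ0$, so is $\Delta^k$, and hence so is $r^k=q^k+R\Delta^k$.
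\end{proof}

\begin{theorem}\label{thm:main}
Suppose that \eqref{P} holds. Run ADMM with $\tau=1$ and any $\gamma>0$, or EGADM with $\gamma$ satisfying \eqref{step}. Then $(x^k,\lambda^k)$ converges to a KKT point. Moreover, with $\rho:=\|\lambda^*\|+1$, the average $\tilde x^K:=\frac1K\sum_{k=1}^K\bar x^k$ satisfies
\[
\|A\tilde x^K-b\|\le\frac{C_0}K,\qquad|f(\tilde x^K)-f(x^*)|\le\frac{\rho C_0}K .
\]
For ADMM,
\[
C_0=\frac{(\rho+\|\lambda^0\|)^2}{2\gamma}+\frac\gamma2\sum_{i=1}^N\|A_i(x_i^0-x_i^*)\|^2+\frac12\|x^0-x^*\|_H^2 ,
\]
and for EGADM one adds $\|y^0-y^*\|^2/(2\gamma)$ to this constant.
\end{theorem}

\begin{proof}
The sequence $V_k(x^*,\lambda^*)$ is nonincreasing, so $\lambda^k$, $Rx^k$ and $Hx^k$ are bounded. For EGADM, $y^k$ is bounded too. By Lemma~\ref{lem:sum}, $Ax^k\to b$, so $Ex^k=Ax^k-Rx^k$ is bounded. Since $D=E^\top E+R^\top R$, the sequence $x^k$ is bounded.

Let $(x^\infty,\lambda^\infty)$ be a cluster point. The vectors $\Delta^k,r^k,d^k,e^k$ tend to zero, and subdifferentials have closed graphs. Passing to the limit in \eqref{opt} and \eqref{egadm} shows that $(x^\infty,\lambda^\infty)$ is a KKT point. Then $V_k(x^\infty,\lambda^\infty)$ is nonincreasing and has a subsequence tending to zero, so it tends to zero. Applying the preceding paragraph to $x^k-x^\infty$ and $\lambda^k-\lambda^\infty$ shows that both tend to zero.

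For the rate, note that $R_\circ^\top R_\circ\preceq R^\top R\preceq D$. Hence $V_0(x^*,\lambda)\le C_0$ whenever $\|\lambda\|\le\rho$. Sum the inequality of Lemma~\ref{lem:admm} or~\ref{lem:eg} over $k<K$, use convexity, and maximize over these $\lambda$. This gives
\[
f(\tilde x^K)-f(x^*)+\rho\|A\tilde x^K-b\|\le C_0/K .
\]
The KKT conditions give $f(\tilde x^K)-f(x^*)\ge-\|\lambda^*\|\,\|A\tilde x^K-b\|$. The two inequalities together prove the stated bounds.
\end{proof}

\begin{remark}
Both methods thus reach an $\epsilon$-optimal point in $O(1/\epsilon)$ iterations. The matrices $E$ and $R$ appear only in the proof. The step sizes allowed in \cite{LMZ} satisfy $\gamma L\le1/\sqrt8$ and $\gamma^2\|B\|^2\le1/8$, so \eqref{step} includes them.
\end{remark}

The classical convergence proof for two blocks rests on a quadratic function of the error that decreases whatever the objective is. We next show that \eqref{P} is the exact limit of such proofs. A quadratic form $W(x,\lambda)$ is extended to $p$-tuples of vectors by summing over the $p$ members. Such tuples are the variables of problems with matrices $A_i\otimes I_p$.

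\begin{proposition}\label{prop:lyap}
Fix $\gamma>0$ and matrices $A_i$ of full column rank. Condition \eqref{P} holds if and only if there are $c>0$ and a quadratic form $W(x,\lambda)\ge c\|\lambda\|^2$ with the following property. For every $p$, every problem \eqref{prob} with matrices $A_i\otimes I_p$ and every KKT point, $W(x^k-x^*,\lambda^k-\lambda^*)$ is nonincreasing along the direct ADMM.
\end{proposition}

\begin{proof}
Under \eqref{P}, use Lemma~\ref{lem:admm} with $E\otimes I_p$ and $R\otimes I_p$.

Conversely, let $W$ be given. For arbitrary $(x,\lambda,x^+)$ put
\[
\lambda^+:=\lambda-\gamma Ax^+,\qquad\xi:=A^\top\lambda^++\gamma U(x^+-x),
\]
and define the quadratic forms $\sigma_0:=W(x^+,\lambda^+)-W(x,\lambda)$ and $\sigma_i:=\ip{\xi_i}{x_i^+}$ for $i\ge1$. The values of $(\sigma_0,\dots,\sigma_N)$ on tuples of all lengths form a convex cone.

Suppose a tuple has $\sigma_i\ge0$ for all $i\ge1$. Take $b=0$ and $f_i(u)=\max\{0,\ip{\xi_i}u\}$. Then $(0,0)$ is a KKT point, and by \eqref{opt} the pair $(x^+,\lambda^+)$ is the ADMM iterate after $(x,\lambda)$. So $\sigma_0\le0$. The cone therefore misses the open positive orthant. By separation there are $\pi_0,\dots,\pi_N\ge0$, not all zero, with
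\begin{equation}\label{sproc}
\pi_0\sigma_0+\sum_{i\ge1}\pi_i\sigma_i\le0\qquad\text{identically}.
\end{equation}
Choose $x=0$, $x^+\ne0$ supported on block $i$, and $\lambda=2\gamma Ax^+$. Then $\sigma_i>0$ and $\sigma_j=0$ for the other blocks. If $\pi_0=0$, this would force every $\pi_i$ to vanish, so $\pi_0>0$. Choosing $\lambda=0$ instead gives $\sigma_0>0$, which forces $\pi_i>0$.

Inequality \eqref{sproc} extends to complex vectors by adding real and imaginary parts. Let $z=e^{\ii\theta}\ne1$ and $\zeta=1-\bar z$. For any complex $v$, take $x^+=v$, $\lambda^+=-\gamma Av/\zeta$ and $(x,\lambda)=\bar z(x^+,\lambda^+)$. Then $\sigma_0=0$. With $P:=\mathrm{diag}(\pi_iI_{n_i})$, \eqref{sproc} says that the Hermitian part of
\[
P\big(\zeta^{-1}A^\top A-\zeta U\big)
\]
is positive semidefinite. We have $\zeta^{-1}=\frac12-\frac\ii2\cot\frac\theta2$. Letting $\theta\to0$ from both sides shows that $P$ commutes with $A^\top A$, and hence with $D$ and $U$. The Hermitian part then equals $\frac12P\Phi(z)$. Since $P$ is positive definite and commutes with $\Phi(z)$, \eqref{P} follows.
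\end{proof}

\section{Angles Between the Blocks}\label{sec:angles}

Let $\cos(A_i,A_j)$ be the cosine of the smallest angle between the ranges of $A_i$ and $A_j$. It is the largest value of $\ip uv$ over vectors $u,v$ of norm at most one in these ranges. Let $C=(c_{ij})$ be a symmetric $N\times N$ matrix with zero diagonal and entries in $[0,1]$. We say that $A$ \emph{obeys} $C$ if $\cos(A_i,A_j)\le c_{ij}$ for all $i\ne j$. The graph of $C$ joins $i$ and $j$ when $c_{ij}>0$.

\begin{definition}
A connected component $I$ of this graph is \emph{consistently ordered} \cite{Young} if there are integers $\ell_i$, $i\in I$, with $\ell_j=\ell_i+1$ for every edge $i<j$. We call $C$ \emph{admissible} if each component $I$ either is consistently ordered or has a principal submatrix $C_I$ of spectral radius at most $1$.
\end{definition}

A component is consistently ordered exactly when each of its cycles passes through as many edges upwards as downwards. Trees in any order and rectangular grids in lexicographic order are examples.

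\begin{theorem}\label{thm:angles}
\leavevmode
\begin{enumerate}
\item[(a)] If $C$ is admissible and $A$ obeys $C$, then \eqref{P} holds. Theorem~\ref{thm:main} therefore applies to all convex objectives.
\item[(b)] If $C$ is not admissible, there is a matrix $A$ obeying $C$, with blocks of full column rank, that has the following property. For each of ADMM and EGADM, and for all $\gamma>0$, $\tau>0$ and $H_i\succeq0$, there is a problem \eqref{prob} with this $A$ and a unique solution on which $x^k$ is unbounded for almost every starting point. In this problem $b=0$, one $f_j$ is the indicator of a subspace, and all other $f_i$ are zero.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Blocks in different components are orthogonal, so we may treat one component at a time. If it is consistently ordered, we use Young's similarity. With $S=\mathrm{diag}(\bar z^{\ell_i}I)$ we have $\Phi(z)=S^*A^\top AS\succeq0$. Otherwise $C_I$ has spectral radius at most one. For complex $v$, put $a_i=\|A_iv_i\|$. Then
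\[
v^*\Phi(z)v\ge\sum_ia_i^2-\sum_{i\ne j}c_{ij}a_ia_j\ge0 .\qedhere
\]
\end{proof}

For part (b) we first build a singular Gram matrix whose triangular part is not real on the kernel.

\begin{lemma}\label{lem:gram}
Let $I$ be a component that is not consistently ordered, and let $C_I$ have spectral radius $\mu_0>1$. There is a Hermitian matrix $\Gamma\succeq0$, indexed by $I$, with unit diagonal and $|\Gamma_{ij}|\le c_{ij}$ for $i\ne j$, whose kernel is spanned by a unit vector $v$ satisfying
\[
0<|v_i|^2<\tfrac12\quad(i\in I),\qquad v^*\Gamma_+v=-\tfrac12+\ii\kappa\quad\text{with }\kappa\in\br\setminus\{0\}.
\]
Here $\Gamma_+$ denotes the strictly upper triangular part of $\Gamma$.
\end{lemma}

\begin{proof}
Let $C_+$ be the strictly upper triangular part of $C_I$, and put $M(\phi)=e^{\ii\phi}C_++e^{-\ii\phi}C_+^\top$. By the Perron--Frobenius theorem, $\mu_0$ is a simple eigenvalue of $M(0)$ with a positive unit eigenvector $v^0$. For small real $\phi$, the largest eigenvalue $\mu(\phi)$ is therefore simple, and it depends smoothly on $\phi$ together with a unit eigenvector $v(\phi)$.

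The component contains a cycle, so every vertex $i$ is avoided by some edge. Hence $\mu_0=(v^0)^\top C_Iv^0>2\mu_0(v_i^0)^2$. By continuity, $0<|v_i(\phi)|^2<\frac12$ and $\mu(\phi)>1$ for small $\phi$.

Suppose that $\mu(\phi)=\mu_0$. Then equality holds in $v^*M(\phi)v\le|v|^\top C_I|v|\le\mu_0$, so $e^{\ii\phi}\bar v_iv_j$ is positive on every edge $i<j$. Some cycle has a nonzero difference $h$ between its numbers of upward and downward edges, and $|h|\le N$. Going around it gives $h\phi\in2\pi\mathbb Z$. This is impossible for $0<|\phi|<2\pi/N$.

Thus $\mu$ is not constant near $0$, and we can fix a small $\phi$ with
\[
0\ne\mu'(\phi)=-2\,\mathrm{Im}\big(e^{\ii\phi}v^*C_+v\big).
\]
Take $\Gamma=I-M(\phi)/\mu(\phi)$. Then $v^*\Gamma_+v$ has nonzero imaginary part, and its real part is $-\frac12$ because $v^*\Gamma v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:angles}(b)]
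\emph{The matrices.} Take $I,\Gamma,v,\kappa$ from Lemma~\ref{lem:gram}. Identify $\mathbb C$ with $\br^2$, and let $J$ be the real $2\times2$ matrix of multiplication by $\ii$. Let $\hat A$ be the real form of $\Gamma^{1/2}$. Each block $\hat A_i$ has two orthonormal columns, and $\cos(\hat A_i,\hat A_j)=|\Gamma_{ij}|$. Let $\hat U$ be the real form of $\Gamma_+$ and $Z$ the real form of $v$. The two columns of $Z$ are an orthonormal basis of $\ker\hat A$, and
\begin{equation}\label{Z}
Z^\top\hat UZ=-\tfrac12I+\kappa J,\qquad Z_i^\top Z_i=|v_i|^2I .
\end{equation}
Let $j=\min I$, so that $j\ne N$. To form $A$, give block $j$ two further columns, and give each block outside $I$ a single column. All these columns are distinct coordinate vectors in new rows. The resulting $A$ obeys $C$, and it does not depend on the parameters.

The blocks outside $I$ decouple from the iteration, so we ignore them. If $N\notin I$, EGADM acts on the blocks in $I$ as ADMM with $\tau=1$. We therefore need to treat EGADM only when $N\in I$. In that case we take $g=0$ and $\YCal=\br^2$, and we set $\tau=1$ in the formulas below.

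\emph{The objective.} Write $x_j=(u_j,w)\in\br^2\times\br^2$ and $x_i=u_i$ for the other blocks in $I$. Let $f_j$ be the indicator of the subspace $w=\sqrt\varepsilon\,\Theta u_j$, where $\varepsilon>0$ and the invertible matrix $\Theta$ are chosen below. In the variable $u$, the problem has zero objective and constraint matrix
\[
A_\varepsilon=\begin{pmatrix}\hat A\\ \sqrt\varepsilon\,\Theta P_j\end{pmatrix},\qquad P_ju:=u_j .
\]
This matrix is injective, so the solution is unique. The strictly upper block part of $A_\varepsilon^\top A_\varepsilon$ is $\hat U$. Let $\tilde H_\varepsilon$ be $H/\gamma$ restricted to the subspace and written in the variable $u$. For EGADM, replace its last diagonal block by $I/\gamma^2$. As $\varepsilon\to0$, it converges to a matrix $\tilde H_0\succeq0$ that does not depend on $\Theta$.

For ADMM let $\tilde U=\hat U$. For EGADM let $\tilde U$ be $\hat U$ with the last block column set to zero. In the latter case $\hat AZ=0$ gives $Z^\top(\hat U-\tilde U)Z=-|v_N|^2I$. In both cases, \eqref{Z} and $|v_N|^2<\frac12$ show that
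\[
Z^\top(\tilde H_0-\tilde U)Z=S-\kappa J\qquad\text{with }S\text{ symmetric and positive definite}.
\]
Choose $\Theta=S^{1/2}Z_j^{-1}$.

\emph{The modes.} The iteration is linear. We look for a complex trajectory $u^{k+1}=z^ku$, $\lambda^k=z^k\lambda$ with $z=1+\omega$ and $\omega\ne0,-1$. Put $\zeta=\omega/(1+\omega)$, so that $\Delta^{k+1}=z^k\zeta u$.

For ADMM, the multiplier update gives $\omega\lambda=-\tau\gamma A_\varepsilon u$. Condition \eqref{opt}, which holds for every $\tau$, then becomes
\begin{equation}\label{mode1}
(\tau+\omega)A_\varepsilon^\top A_\varepsilon u+\omega\zeta(\tilde H_\varepsilon-\tilde U)u=0 .
\end{equation}

For EGADM, put $M=\gamma^2BB^\top$, $s=A_\varepsilon u-\zeta Bu_N$ and $\bar\lambda=\lambda-\gamma s$. The iteration is equivalent to
\[
A_\varepsilon^\top\bar\lambda=\gamma\zeta(\tilde H_\varepsilon-\tilde U)u,\qquad\omega\lambda=-\gamma s-M\lambda .
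\]
The last block row of the first equation is $\zeta u_N=\gamma B^\top\bar\lambda$. Given this row, the second equation is equivalent to $\omega\lambda=-\gamma(A_\varepsilon u+Ms)$. Eliminating $\lambda$ gives
\begin{equation}\label{mode2}
A_\varepsilon^\top\big(A_\varepsilon u+(M+\omega I)s\big)+\omega\zeta(\tilde H_\varepsilon-\tilde U)u=0 .
\end{equation}
Every solution of \eqref{mode1} or \eqref{mode2} yields a trajectory of the corresponding method.

The matrix $B$ vanishes in the last two rows of $A_\varepsilon$. Both equations therefore have the form $T_\varepsilon(\omega)u=0$ with
\[
T_\varepsilon(\omega)=\hat A^\top\big(\Lambda\hat A+O(\omega)\big)+\varepsilon(\tau+\omega)P_j^\top\Theta^\top\Theta P_j+\frac{\omega^2}{1+\omega}(\tilde H_\varepsilon-\tilde U).
\]
Here $\Lambda=\tau I$ for ADMM and $\Lambda=I+\gamma^2\hat A_N\hat A_N^\top$ for EGADM. The $O(\omega)$ term is holomorphic near $0$ and does not depend on $\varepsilon$.

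\emph{A growing mode.} Put $\omega=\sqrt\varepsilon\,t$, write $T_\varepsilon$ in an orthonormal basis $[Z,Z_\perp]$, and divide its first two rows by $\varepsilon$. Since $Z^\top\hat A^\top=0$, the resulting matrix converges, locally uniformly in $t\in\mathbb C$, to
\[
\begin{pmatrix}\tau S+t^2(S-\kappa J)&*\\0&Z_\perp^\top\hat A^\top\Lambda\hat AZ_\perp\end{pmatrix}.
\]
The lower right block is positive definite. The upper left block has determinant $(\tau+t^2)^2\det S+\kappa^2t^4$, which vanishes when
\[
t^2=-\frac{\tau}{1\pm\ii\kappa/\sqrt{\det S}} .
\]
These values are not real, so one of the zeros $t$ has positive real part. By Hurwitz's theorem, for small $\varepsilon$ the determinant of $T_\varepsilon(\omega)$ has a zero with $\mathrm{Re}\,\omega>0$. This gives a trajectory with $u\ne0$ and $|z|>1$. Its real or imaginary part is an unbounded real trajectory. The starting points for which $x^k$ stays bounded thus form a proper subspace.
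\end{proof}

The following corollary spells out three cases. We say that a condition \emph{guarantees convergence} if the direct ADMM converges on every problem satisfying it. By Theorem~\ref{thm:angles}, the answers are the same for EGADM under \eqref{step}.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(i)] For $N=3$, lower bounds $\theta_{12},\theta_{13},\theta_{23}\in[0,\pi/2]$ on the pairwise angles guarantee convergence if and only if one of them equals $\pi/2$ or
\[
\theta_{12}+\theta_{13}+\theta_{23}\ge\pi .
\]
\item[(ii)] For $N\ge3$, a common bound $\cos(A_i,A_j)\le c$ guarantees convergence if and only if $c\le1/(N-1)$.
\item[(iii)] Requiring $A_i^\top A_j=0$ for the non-edges of a graph guarantees convergence if and only if every component of the graph is consistently ordered.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) If one angle is right, the graph is a forest. Otherwise it is a triangle, which is not consistently ordered. The principal minors of $I-C$ of order at most two are nonnegative. So $C$ is admissible exactly when
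\[
-\det(I-C)=\big(\cos\theta_{23}+\cos(\theta_{12}+\theta_{13})\big)\big(\cos\theta_{23}+\cos(\theta_{12}-\theta_{13})\big)\le0 .
\]
The second factor is positive. The first is nonpositive exactly when the three angles add up to at least $\pi$.

(ii) For $c>0$ the graph contains a triangle, and the spectral radius is $(N-1)c$.

(iii) Take $C$ to be the adjacency matrix. A component that contains a cycle has spectral radius at least $2$.
\end{proof}

\begin{remark}
The right-angle case of (i) is the sufficient condition of \cite{CHYY}. For $N=2$ every $C$ is admissible, which recovers the two-block results on ADMM and EGADM. Taking $c=1$ in (ii) answers the question of \cite{LMZ}: with no condition on the matrices, EGADM can diverge as soon as $N=3$, however small the step size and however large the proximal terms. Part (iii) covers all problems with block tridiagonal $A^\top A$, swept in their natural order.
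\end{remark}

\section{Nearly Orthogonal Blocks}\label{sec:log}

Pairwise angles ignore cancellation between blocks. For blocks of full column rank, a measure that takes it into account is
\[
\delta(A):=\|D^{-1/2}A^\top AD^{-1/2}-I\| .
\]
Let $\delta_N$ be the supremum of all $\delta$ such that $\delta(A)\le\delta$ guarantees convergence for $N$ blocks.

\begin{theorem}\label{thm:log}
As $N\to\infty$,
\[
\delta_N=\frac{\pi/2+o(1)}{\ln N}.
\]
More precisely, let $c_N:=\frac1N\sum_{l=1}^N\big|\cot\frac{(2l-1)\pi}{2N}\big|=\frac2\pi\ln N+O(1)$.
\begin{enumerate}
\item[(a)] If $\delta(A)\le(1+c_N^2)^{-1/2}$, then \eqref{P} holds.
\item[(b)] For every $\kappa>1/2$ and all large $N$, there is a nonsingular $A$ with two columns per block and $\delta(A)\le\pi\kappa/\ln N$ such that, for every $\gamma$, the direct ADMM diverges on the system $Ax=0$ with $f=0$.
\end{enumerate}
The same asymptotic threshold holds for EGADM with $H=0$ under \eqref{step}.
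\end{theorem}

\begin{proof}
Both parts use the identity
\begin{equation}\label{cot}
\cot\frac\theta2\,\sin p\theta=1+2\sum_{h=1}^{p-1}\cos h\theta+\cos p\theta\qquad(p\ge1).
\end{equation}

(a) We use Mathias's bound on triangular truncation \cite{Mathias}, and include its short proof. Let $\theta_l=(2l-1)\pi/N$. Averaging \eqref{cot} over these angles, and using the symmetry $\theta\mapsto2\pi-\theta$, gives
\[
\frac1N\sum_{l=1}^N\cot\frac{\theta_l}2\,e^{\ii p\theta_l}=\ii\,\mathrm{sign}(p)\qquad(|p|<N).
\]
Put $Y=D^{-1/2}UD^{-1/2}$, $X=Y+Y^\top$, and $S_l=\mathrm{diag}_j(e^{\ii j\theta_l}I)$. Then
\[
\ii(Y^\top-Y)=\frac1N\sum_l\cot\frac{\theta_l}2\,S_lXS_l^* ,
\]
so $\|Y^\top-Y\|\le c_N\delta(A)$. For $z=e^{\ii\theta}$ it follows that
\[
\|\bar zY+zY^\top\|=\|X\cos\theta+\ii(Y^\top-Y)\sin\theta\|\le\delta(A)\sqrt{1+c_N^2}\le1 .
\]
This is \eqref{P}.

(b) Put $\eta=\kappa/\ln N$. Let $\Gamma$ be the circulant matrix with entries $\Gamma_{jl}=a_{(j-l)\bmod N}$, where
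\[
a_0=1,\qquad a_p=\ii\eta\,\frac\pi N\cot\frac{\pi p}N\quad(1\le p<N).
\]
It is Hermitian because $a_{N-p}=\bar a_p$. By \eqref{cot},
\[
\sum_{p=1}^{N-1}\cot\frac{\pi p}N\sin\frac{2\pi hp}N=N-2h\qquad(1\le h<N).
\]
Its eigenvalues are therefore $1$ and $1+\pi\eta(N-2h)/N$ for $1\le h<N$. For large $N$ we have $\Gamma\succ0$. Let $A$ be the real form of $\Gamma^{1/2}$. Then $D=I$ and $\delta(A)\le\pi\eta$.

The iteration is complex linear. By \eqref{mode1} with $\tau=1$ and $H=0$, it has a trajectory $x^{k+1}=z^ku$ whenever
\begin{equation}\label{mode3}
\Gamma u=\zeta^2\Gamma_+u,\qquad\zeta=1-1/z\ne0 .
\end{equation}
Try $u_j=e^{-sj/N}$ and $\zeta^2=1-e^s$. Row $j$ of $(\Gamma-\zeta^2\Gamma_+)u$ is
\[
\sum_{l\le j}a_{j-l}u_l+e^s\sum_{l>j}a_{N+j-l}u_l=u_jF_N(s),\qquad F_N(s):=\sum_{p=0}^{N-1}a_pe^{sp/N}.
\]
So every zero of $F_N$ with $\zeta\ne0,1$ gives a solution of \eqref{mode3}.

Uniformly in $p$, we have $\frac\pi N\cot\frac{\pi p}N=\frac1p-\frac1{N-p}+O(1/N)$. Hence, locally uniformly in $s$,
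\[
F_N(s)=1+\ii\eta\big[(1-e^s)\ln N+O(1)\big]\longrightarrow1+\ii\kappa(1-e^s).
\]
The limit vanishes where $1-e^s=\ii/\kappa$. By Hurwitz's theorem, \eqref{mode3} has solutions with $\zeta\to e^{\ii\pi/4}/\sqrt\kappa$. For these,
\[
|z|^{-2}=|1-\zeta|^2\longrightarrow1-\sqrt{2/\kappa}+1/\kappa .
\]
This limit is less than $1$ because $\kappa>1/2$. So $|z|>1$ for large $N$, which proves (b).

Letting $\kappa\downarrow1/2$ and using (a) gives the formula for $\delta_N$. For EGADM, apply (b) to the first $N-1$ blocks and append a last block orthogonal to them.
\end{proof}

\begin{remark}
Triangular truncation is also the source of the logarithmic factors in Oswald's worst-case analysis of the SOR method \cite{Oswald}. There it only slows convergence down. Here, through the multiplier update, it decides whether the method converges at all.
\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}

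Condition \eqref{P} extends the two-block theory of ADMM and EGADM to any number of blocks, with no assumption on the objective beyond those made for two blocks. It gives the exact convergence region in terms of pairwise angles and the asymptotically exact one in terms of $\delta(A)$. The multi-block EGADM proposed in \cite{LMZ} has the same regions as ADMM, so the extragradient step does not remove the instability of the sweep.

Our necessity results concern classes of matrices and quadratic Lyapunov functions. We do not claim that \eqref{P} is necessary for convergence with an individual matrix $A$, and characterizing those matrices remains open. We have also not determined which dual step factors $\tau\ne1$ are safe under \eqref{P}.

\end{document}
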